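\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\imun}{\sqrt{-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uu}{\underline{u}}

\title{Sharp asymptotics and Gaussian fluctuations\\ for weighted Bergman kernels of submultiplicative filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

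\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We find the optimal rates of convergence in Finski's theorems on weighted Bergman kernels and weight operators of finitely generated filtrations, and we prove a central limit theorem for the next order. Both results hold for a larger class of filtrations, which contains the order of vanishing along any subvariety. This gives the error-function law for partial Bergman kernels in every dimension, with no symmetry assumption. For an arbitrary bounded submultiplicative filtration, we compute the limit of the weighted Bergman kernel at every point and determine when the weight operator is Toeplitz.

\tableofcontents

\section{Introduction}\label{sect_intro}

The aim of this article is to go beyond the leading order in the asymptotics of the weight operators and weighted Bergman kernels of submultiplicative filtrations.

Let $X$ be a connected complex projective manifold of dimension $n \geq 1$. Let $L$ be an ample line bundle with a smooth Hermitian metric $h^L$ such that $\omega := c_1(L, h^L)$ is K\"ahler. We equip $H_k := H^0(X, L^{\otimes k})$ with the $L^2$-product given by $h^L$ and $d\mathrm{vol} := \omega^n / n!$, and put $N_k := \dim H_k$.

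Let $\F$ be a decreasing, left-continuous, graded real filtration of the ring $R(X, L) := \oplus_k H_k$, with weight function $w(s) := \sup\{\lambda : s \in \F^\lambda H_k\}$. All our filtrations are \emph{submultiplicative}, $w(ss') \geq w(s) + w(s')$, and \emph{bounded}, $|w(s)| \leq Ck$ for $s \in H_k \setminus \{0\}$. The \emph{weight operator} $A_k$ is the Hermitian operator on $H_k$ whose spectral subspace for $[\lambda, +\infty[$ is $\F^\lambda H_k$. Take an orthonormal basis $s_j$ of $H_k$ with $A_k s_j = \lambda_j s_j$. For $g : \real \to \real$, the Bergman kernel, the \emph{weighted Bergman kernel} and the local distribution of weights are
\[
B_k(x) := \sum_j |s_j(x)|^2, \quad
B_k^{\F, g}(x) := \sum_j g\Big(\frac{\lambda_j}{k}\Big) |s_j(x)|^2, \quad
\mu_{k, x} := \sum_j \frac{|s_j(x)|^2}{B_k(x)} \, \delta_{\lambda_j / k}.
\]

By Phong--Sturm \cite{PS} and Ross--Witt Nystr\"om \cite{RWN1}, the filtration determines a geodesic ray $h^L e^{-u_t}$, $t \geq 0$, with $u_0 = 0$. We write $\phi := \dot{u}_0$ for its initial velocity. Finski \cite[Theorem 1.1]{Fin} proved that for continuous $g$, the functions $k^{-n} B_k^{\F, g}$ have a pointwise limit, equal to $g(\phi)$ almost everywhere. He also proved that they converge to $g(\phi)$ uniformly if $\F$ is \emph{finitely generated}, meaning that its weights are integers and its Rees algebra $\sum_{\lambda \in \mathbb{Z}, k} \tau^{-\lambda} \F^\lambda H_k$ is finitely generated over $\comp[\tau]$. Neither statement comes with a rate.

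We replace finite generation by a weaker condition. By a \emph{divisorial valuation} we mean $v = c \cdot \ord_E$, where $c \in [0, +\infty[$ and $E$ is a prime divisor on a smooth birational model $X' \to X$. Its log discrepancy is $A_X(v) := c \, (1 + \ord_E K_{X'/X})$.

\begin{defn}\label{defn_bd}
The filtration $\F$ has \emph{bounded discrepancy} if there are a constant $C_0 \geq 0$, a possibly infinite family of divisorial valuations $v_i$ with $A_X(v_i) \leq C_0$, and numbers $b_i \in \real$, such that for all $k \geq 1$ and $s \in H_k \setminus \{0\}$,
\begin{equation}\label{eq_bd}
w(s) \leq \inf_i \big( v_i(s) + k b_i \big) \leq w(s) + C_0.
\end{equation}
\end{defn}

Every finitely generated filtration has bounded discrepancy, see Proposition \ref{prop_fg}. So does the filtration by the order of vanishing along a divisor or a subvariety. The latter need not be finitely generated, even for a point on an elliptic curve.

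Below, $k_0$ is an integer depending only on $(X, L, h^L)$. A function $f$ is \emph{semiconcave} if on small coordinate balls $f - C|z|^2$ is concave for some $C$. Such a function is Lipschitz, hence differentiable almost everywhere.

\begin{thm}\label{thm_rate}
Assume that $\F$ has bounded discrepancy. Then $\phi$ is semiconcave. For any $g \in \mathscr{C}^2(\real)$, there is $C > 0$ such that for all $k \geq k_0$ and $p \in [1, +\infty]$,
\begin{equation}\label{eq_rate}
\Big\| \frac{1}{k^n} B_k^{\F, g} - g(\phi) \Big\|_{L^p(X)} \leq C k^{-\frac{1}{2} - \frac{1}{2p}}.
\end{equation}
For $p = +\infty$, it is enough that $g$ be Lipschitz.
\end{thm}

\begin{thm}\label{thm_clt}
Assume that $\F$ has bounded discrepancy and that $\phi$ is differentiable at $x \in X$. Then for any sequence $x_k \to x$, the image of $\mu_{k, x_k}$ under $\lambda \mapsto \sqrt{k}(\lambda - \phi(x_k))$ converges weakly to the centered Gaussian law of variance $\frac{1}{4\pi} |d\phi(x)|^2$.
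\end{thm}

\begin{rem}
a) The exponent in (\ref{eq_rate}) is optimal for every $p$, already among finitely generated filtrations. Differentiability cannot be dropped from Theorem \ref{thm_clt}. For general bounded filtrations there is no rate at all. These three claims are checked at the end of Section \ref{sect_prel}.

b) Lengths are measured in the Riemannian metric $\omega(\cdot, J\cdot)$, and a Gaussian law of variance zero is the Dirac mass.
\end{rem}

Theorem \ref{thm_clt} allows us to take an indicator function for $g$, a case excluded in \cite{Fin}. The \emph{partial Bergman kernel} $B_{k, \lambda}(x) := \sum_{\lambda_j \geq k\lambda} |s_j(x)|^2$ is the Bergman kernel of $\F^{k\lambda} H_k$. By Theorem \ref{thm_rate}, $k^{-n} B_{k, \lambda}$ tends to $1$ on $\{\phi > \lambda\}$ and to $0$ on $\{\phi < \lambda\}$. The transition has a universal profile.

\begin{cor}\label{cor_erf}
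Assume that $\F$ has bounded discrepancy. Let $x$ be a point where $\phi$ is differentiable and $d\phi(x) \neq 0$. Put $\lambda := \phi(x)$ and $\nu := \nabla\phi(x) / |\nabla\phi(x)|$. Then, locally uniformly in $Z \in T_x X$,
\begin{equation}\label{eq_erf}
\lim_{k \to \infty} \frac{1}{k^n} B_{k, \lambda}\Big( \exp_x \frac{Z}{\sqrt{k}} \Big) = \sqrt{2} \int_{-\infty}^{\langle Z, \nu \rangle} e^{-2\pi r^2} dr.
\end{equation}
For almost every $\lambda \in \real$, this applies to $\mathcal{H}^{2n-1}$-almost every point of $\{\phi = \lambda\}$.
\end{cor}

\begin{rem}
Let $\F$ be given by the order of vanishing along a submanifold $Y$. Then $\phi$ is the exhaustion function of the associated equilibrium sets, see \cite[\S 7]{RWN2}. Ross--Witt Nystr\"om \cite[\S 1]{RWN3} showed that below some level $\lambda_0 > 0$, this exhaustion function is smooth and generates a circle action, in general not holomorphic, with fixed locus $Y$. So for $0 < \lambda < \lambda_0$, the law (\ref{eq_erf}) holds at every point of $\{\phi = \lambda\}$, for any positive metric $h^L$.
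\end{rem}

Let us place these statements among earlier results. The leading order of partial Bergman kernels was studied by Berman \cite{Berman1} and Coman--Marinescu \cite{CM}. The law (\ref{eq_erf}) was proved by Ross--Singer \cite{RoSi} and Zelditch--Zhou \cite{ZZ1} when the data are invariant under a holomorphic circle action. Zelditch--Zhou \cite{ZZ2} interpreted it as a central limit theorem and proved it for spectral subspaces of Toeplitz operators with smooth symbols. Our formulation of Theorem \ref{thm_clt} follows theirs. Their theorem does not apply to $A_k$, which is defined algebraically and whose symbol is only Lipschitz.

Without symmetry, the error-function law is known in dimension one, by Hedenmalm--Wennman \cite{HW1}, \cite{HW2}, see also \cite{CW}. Molag \cite{Molag} recently conjectured it for weighted polynomials on $\comp^n$, and proved it for product weights and for radial weights. To our knowledge, Corollary \ref{cor_erf} is the first result of this kind for vanishing conditions and general metrics in dimension $n \geq 2$. Molag's conjectures assume only the smoothness of a single interface, and we do not settle them in that form. Finally, Finski's later works \cite{FinBM}, \cite{FinBig} extend parts of the leading-order theory to Bernstein--Markov measures and big line bundles, a direction which we do not pursue.

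Theorems \ref{thm_rate} and \ref{thm_clt} come from a pair of inequalities for the weight operator. Let $dd^c := \frac{\imun}{2\pi} \partial \overline{\partial}$, and define $\Delta$ by $\Delta f \cdot \omega^n = n \, dd^c f \wedge \omega^{n-1}$. For a real $f \in L^\infty(X)$, define Hermitian operators $T_{f, k}$ and $T_{\Delta f, k}$ on $H_k$ by
\[
\langle T_{f, k} s, s \rangle := \int_X f \, |s|^2 \dv, \qquad
\langle T_{\Delta f, k} s, s \rangle := \int_X f \, \Delta |s|^2 \dv.
\]
As in \cite{Fin}, we set $\|T\|_p := (N_k^{-1} \Tr |T|^p)^{1/p}$, and $\|T\|_\infty = \|T\|$ is the operator norm. A sequence $T_k$ is a \emph{Toeplitz operator} with symbol $f \in \mathscr{C}^0(X)$ if $\|T_k - T_{f, k}\| \to 0$.

\begin{thm}\label{thm_oper}
For any bounded submultiplicative filtration and any $k \geq k_0$,
\begin{equation}\label{eq_upper}
A_k \leq k T_{\phi, k} - T_{\Delta\phi, k}.
\end{equation}
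If $\F$ has bounded discrepancy, there are $C_1, C > 0$ such that for all $k \geq k_0$,
\begin{equation}\label{eq_lower}
A_k \geq k T_{\phi, k} - C_1,
\end{equation}
and, for all $p \in [1, +\infty]$,
\begin{equation}\label{eq_schatten}
\Big\| \frac{1}{k} A_k - T_{\phi, k} \Big\|_p \leq C k^{-\frac{1}{2} - \frac{1}{2p}}.
\end{equation}
\end{thm}

The exponents in (\ref{eq_schatten}) are again optimal. In \cite[Theorems 1.4 and 1.6]{Fin}, the left-hand side is shown to tend to zero, assuming finite generation when $p = +\infty$. For smooth $\phi$, the right-hand side of (\ref{eq_upper}) is the Kostant--Souriau quantization of $\phi$, by Tuynman's formula \cite{Tuy}.

Our last result needs no hypothesis on the discrepancy. Consider the supremum of the normalized weights of the sections whose norm is maximal at $x$:
\begin{equation}\label{eq_psi}
\psi(x) := \sup \Big\{ \frac{w(s)}{k} \; : \; k \geq 1, \ s \in H_k \setminus \{0\}, \ |s(x)| = \sup_X |s| \Big\}.
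\end{equation}

\begin{thm}\label{thm_general}
Let $\F$ be any bounded submultiplicative filtration. Then $\psi$ is lower semicontinuous, and $k^{-n} B_k^{\F, g}(x) \to g(\psi(x))$ for every continuous $g$ and every $x \in X$. Moreover, the following are equivalent:
\begin{itemize}
\item[a)] the function $\psi$ is continuous;
\item[b)] the convergence is uniform on $X$ for every continuous $g$;
\item[c)] the sequence $\frac{1}{k} A_k$ is a Toeplitz operator.
\end{itemize}
In this case, the symbol is $\psi$.
\end{thm}

We briefly explain how the results are related. The operator $A_k - kT_{\phi, k} + C_1$ is nonnegative and bounded above by $C_1 - T_{\Delta\phi, k}$. This upper bound has bounded normalized trace, and it has norm $O(\sqrt{k})$ because $\phi$ is Lipschitz. The rates follow. On peak sections near a point of differentiability of $\phi$, the same bound is $o(\sqrt{k})$, which reduces the central limit theorem to a computation in the Bargmann--Fock space.

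The plan of the article is the following. Section \ref{sect_prel} contains preliminaries and examples. In Section \ref{sect_oper}, we prove Theorems \ref{thm_rate} and \ref{thm_oper}, assuming a regularity statement which is proved in Section \ref{sect_reg}. Theorem \ref{thm_clt} and Corollary \ref{cor_erf} are proved in Section \ref{sect_clt}, and Theorem \ref{thm_general} in Section \ref{sect_general}.

\paragraph{Notation.}
Adding $ck$ to the weights on $H_k$ adds $c$ to $A_k / k$, $\phi$, $\psi$ and $b_i$, and affects none of our statements. In the proofs we therefore assume that
\begin{equation}\label{eq_norm}
0 \leq w(s) \leq \Lambda k \quad \text{for } s \in H_k \setminus \{0\}.
\end{equation}
We choose $k_0$ so that $L^{\otimes k}$ is globally generated for $k \geq k_0$ and $k_0 \omega + \mathrm{Ric} \geq 0$, where $\mathrm{Ric}$ is the first Chern form of $K_X^{-1}$ induced by $\omega$. The variable $\zeta$ ranges over the closure of $\mathbb{H} := \{\re \zeta > 0\}$, and $t := \re \zeta$. Pull-backs of $\omega$ and $L$ are denoted by the same letters. A constant $C$ may change from line to line and is independent of $k$, while $C_k$ may depend on $k$.

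\section{Bergman kernels, geodesic rays and valuations}\label{sect_prel}

Here we collect the known facts used later, describe the geodesic ray by an extremal problem, and show that finite generation implies bounded discrepancy. We end with two examples.

\paragraph{Bergman kernel estimates.}
Let $B_k(x, y)$ be the kernel of the orthogonal projection $\Pi_k$ onto $H_k$. By the Tian--Catlin--Zelditch expansion, see \cite[Theorem 4.1.1]{MM}, and by \cite{MM2}, there are $c, C > 0$ such that
\begin{equation}\label{eq_berg}
\| k^{-n} B_k - 1 \|_{\mathscr{C}^2(X)} \leq \frac{C}{k}, \qquad |B_k(x, y)| \leq C k^n e^{-c \sqrt{k} \dist(x, y)}.
\end{equation}
The \emph{peak section} $s_{x, k} \in H_k$ is a unit vector orthogonal to the sections vanishing at $x$. The measure $\mu_{k, x}$ is the spectral measure of $A_k / k$ at $s_{x, k}$. Since $|s_{x, k}(y)|^2 = |B_k(x, y)|^2 / B_k(x)$, we have
\begin{equation}\label{eq_conc}
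\int_X \dist(x, \cdot)^2 \, |s_{x, k}|^2 \dv \leq \frac{C}{k}.
\end{equation}

A holomorphic section $s$ of a Hermitian line bundle with first Chern form $\Theta$ satisfies
\begin{equation}\label{eq_bochner}
dd^c |s|^2 = \frac{\imun}{2\pi} \nabla s \wedge \overline{\nabla s} - |s|^2 \Theta \geq -|s|^2 \Theta.
\end{equation}
For a unit vector $s \in H_k$, taking the trace and integrating gives $\|\nabla s\|^2 \leq Ck$ and $\int |\Delta |s|^2| \dv \leq 2nk$. Hence, for $f$ bounded and for $f$ Lipschitz respectively,
\begin{equation}\label{eq_lapl}
\| T_{\Delta f, k} \| \leq 2nk \, \|f\|_{L^\infty}, \qquad
|\langle T_{\Delta f, k} s, s \rangle| \leq C \sqrt{k} \Big( \int_X |df|^2 |s|^2 \dv \Big)^{\frac{1}{2}}.
\end{equation}
The second bound follows by one integration by parts.

\paragraph{Geodesic rays.}
The ray attached to $\F$ is defined by
\[
\beta_{k, t} := \sum_j e^{t \lambda_j} |s_j|^2, \qquad \uu_t := \limsup_{k \to \infty} \frac{1}{k} \log \beta_{k, t}, \qquad u_t := (\uu_t)^*,
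\]
where the star denotes upper semicontinuous regularization. By (\ref{eq_norm}), we have $0 \leq \uu_t \leq u_t \leq \Lambda t$, and both functions are $\Lambda$-Lipschitz in $t$. By \cite{PS}, \cite{RWN1}, the function $U(x, \zeta) := u_t(x)$ is $\omega$-psh on $X \times \mathbb{H}$ and satisfies $(\omega + dd^c U)^{n+1} = 0$. In particular, $u_t$ is convex in $t$, and $\phi = \inf_{t > 0} u_t / t$.

We use the \emph{comparison principle} in the following form, see \cite{BT}, \cite[\S 2.2]{Bern3}. Let $D$ be $X$ or a coordinate ball. Let $W, W'$ be bounded $\omega$-psh functions on $D \times \{0 < t < T\}$, independent of $\operatorname{Im} \zeta$, with $(\omega + dd^c W')^{n+1} = 0$. If $\limsup (W - W') \leq 0$ at the boundary, then $W \leq W'$.

We also use Chen's $\epsilon$-geodesics \cite{Chen}, cf. \cite[Theorem 4.4]{Fin}. The weak geodesic on $[0, T]$ between two smooth K\"ahler potentials is the $\mathscr{C}^1$-limit, as $\epsilon \to 0$, of smooth functions $U^\epsilon$ on $X \times \{0 \leq t \leq T\}$. These are independent of $\operatorname{Im} \zeta$, have the same boundary values as the geodesic, and satisfy
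\begin{equation}\label{eq_eps}
\Omega := \omega + dd^c U^\epsilon \geq 0, \qquad \Omega^{n+1} \leq \epsilon \, \omega^n \wedge \imun \, d\zeta \wedge d\overline{\zeta}.
\end{equation}

\paragraph{An extremal description of the ray.}
Let $L^\times$ be the dual of $L$ with its zero section removed. We regard $s \in H_k$ as a function on $L^\times$, homogeneous of degree $k$. For $k \geq 1$, let $\mathcal{R}_k$ be the span of the functions
\[
(\xi, \zeta) \mapsto e^{\lambda \zeta / 2} s(\xi), \qquad \lambda \in \real, \quad s \in \F^\lambda H_k.
\]
Submultiplicativity gives $\mathcal{R}_k \cdot \mathcal{R}_l \subset \mathcal{R}_{k+l}$. Let $\|\cdot\|_\Sigma$ be the supremum norm on $\Sigma := \{|\xi| = 1, \, t = 0\}$. For $\xi \in L^\times$ over $x \in X$, put $\hat{u}_t(\xi) := \uu_t(x) + \log |\xi|^2$. The next lemma is a version of the classical Bernstein--Walsh inequality.

\begin{lem}\label{lem_bw}
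For all $t \geq 0$ and $\xi \in L^\times$, we have
\begin{gather}
\hat{u}_t(\xi) = \sup \Big\{ \frac{1}{k} \log |f(\xi, t)|^2 \; : \; k \geq 1, \ f \in \mathcal{R}_k, \ \|f\|_\Sigma \leq 1 \Big\}, \label{eq_env} \\
\beta_{k, t} \leq e^{k \uu_t} \sup_X B_k. \label{eq_beta}
\end{gather}
Moreover, if $\hat{u}_t(\xi) \leq 0$, then $|f(\xi, t)| \leq \|f\|_\Sigma$ for every $f \in \oplus_{k \geq 1} \mathcal{R}_k$.
\end{lem}

\begin{proof}
Any $f \in \mathcal{R}_k$ can be written as $\sum_j c_j(\zeta) e^{\lambda_j \zeta / 2} s_j$, where each $c_j$ is a finite combination of exponentials $e^{-c\zeta}$ with $c \geq 0$. So $\sum |c_j|^2$ is bounded and subharmonic on $\mathbb{H}$. It is at most $\mathrm{vol}(X) \|f\|_\Sigma^2$ for $t = 0$, hence everywhere. By the Cauchy--Schwarz inequality, $|f(\xi, t)|^2 \leq \mathrm{vol}(X) \|f\|_\Sigma^2 \, |\xi|^{2k} \beta_{k, t}(x)$. Applying this to $f^m$ and letting $m \to \infty$, we get
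\begin{equation}\label{eq_bw}
|f(\xi, t)|^2 \leq \|f\|_\Sigma^2 \, e^{k \hat{u}_t(\xi)}.
\end{equation}
Now take constant $c_j$ with $\sum |c_j|^2 = 1$. Then $\|f\|_\Sigma^2 \leq \sup B_k \leq Ck^n$, and at a given point we can arrange that $|f(\xi, t)|^2 = |\xi|^{2k} \beta_{k, t}(x)$. Together with (\ref{eq_bw}), this proves (\ref{eq_env}) and (\ref{eq_beta}).

Finally, let $f \in \oplus_{k = 1}^{d} \mathcal{R}_k$. Averaging over the circle action on $L^\times$ shows that each homogeneous component of $f$ has norm at most $\|f\|_\Sigma$. If $\hat{u}_t(\xi) \leq 0$, then (\ref{eq_bw}) gives $|f(\xi, t)| \leq d \, \|f\|_\Sigma$. Passing to powers of $f$ removes the factor $d$.
\end{proof}

\paragraph{Finitely generated filtrations.}
The following is essentially the valuative description of test configurations by Boucksom--Hisamoto--Jonsson \cite{BHJ}. We include the argument because we need it in all degrees.

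\begin{prop}\label{prop_fg}
A finitely generated filtration has bounded discrepancy.
\end{prop}

\begin{proof}
Let $\mathscr{R}$ be the Rees algebra. The ring $\mathscr{R}[\tau^{-1}] = R(X, L)[\tau, \tau^{-1}]$ is normal, so it contains the normalization $\mathscr{R}'$ of $\mathscr{R}$. Since $\mathscr{R}'$ is a finite $\mathscr{R}$-module, we have $\tau^N \mathscr{R}' \subset \mathscr{R}$ for some $N$.

Let $\nu_1, \ldots, \nu_r$ be the valuations given by the components of $\{\tau = 0\}$ in $\operatorname{Spec} \mathscr{R}'$, normalized by $\nu_i(\tau) = 1$. By normality, $\tau^{-\lambda} s \in \mathscr{R}'$ if and only if $\nu_i(s) \geq \lambda$ for all $i$. Hence
\[
w(s) \leq \min_i \nu_i(s) \leq w(s) + N + 1.
\]
The fraction field of $\mathscr{R}$ is a purely transcendental extension of $\comp(X)$ in two variables. The restriction of a divisorial valuation from $K(T)$ to a function field $K$ is divisorial or trivial \cite[Lemma 4.1]{BHJ}. So $v_i := \nu_i|_{\comp(X)}$ is divisorial in our sense, which allows $c = 0$. If $e_i$ is a rational section generating $L$ at the center of $v_i$, then $\nu_i(s) = v_i(s) + k \nu_i(e_i)$ for $s \in H_k$. This gives (\ref{eq_bd}).
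\end{proof}

\paragraph{Example 1.}
We use the finitely generated filtration from \cite[\S 2, Example 2]{Fin} to show that our exponents are optimal. Take $(X, L) = (\mathbb{P}^1, \mathscr{O}(2))$ with the Fubini--Study metric, and $w(s) = \min(\ord_0 s, k)$. With $y := |z|^2 / (1 + |z|^2)$, one has $\phi = \min(2y, 1)$. The measure $\mu_{k, z}$ is the law of $\min(S / k, 1)$, where $S$ is binomial with parameters $(2k, y)$.

Let $G$ be a centered Gaussian variable of variance $\frac{1}{2}$, and put
\[
\gamma(a) := \min(a, 0) - \mathbb{E} \min(a + G, 0) > 0.
\]
Take $g(\lambda) = \lambda$ and $2y = 1 + a / \sqrt{k}$. By the de Moivre--Laplace theorem, $\sqrt{k}(\phi - k^{-1} B_k^{\F, g}) = \gamma(a) + o(1)$, uniformly for $|a| \leq 1$. This region has volume of order $k^{-1/2}$, so (\ref{eq_rate}) is sharp for every $p$.

The operator $A_k / k - T_{\phi, k}$ is diagonal in the basis $z^j$, $0 \leq j \leq 2k$. Its eigenvalues are $\min(j / k, 1) - \mathbb{E} \min(2Y_j, 1)$, where $Y_j$ has the Beta law with parameters $(j + 1, 2k - j + 1)$. For $j = k + a\sqrt{k}$ with $|a| \leq 1$, the asymptotic normality of $Y_j$ shows that they equal $k^{-1/2}(\gamma(a) + o(1))$. So (\ref{eq_schatten}) is sharp for every $p$.

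On the circle $y = \frac{1}{2}$, where $\phi$ is not differentiable, the rescaled measures of Theorem \ref{thm_clt} converge to the law of $\min(G, 0)$, which is not Gaussian.

\paragraph{Example 2.}
Let $\epsilon_k$ be any sequence decreasing to $0$, and let $w := -k \epsilon_k$ on $H_k \setminus \{0\}$. This filtration is bounded and submultiplicative, with $\phi = 0$ and $A_k / k = -\epsilon_k$. So the convergence in Theorem \ref{thm_general} can be arbitrarily slow.

\section{Bounds on weight operators, proofs of Theorems \ref{thm_rate}, \ref{thm_oper}}\label{sect_oper}

In this section we prove the two operator inequalities and deduce the rates. We rely on the following statement. Its proof, given in Section \ref{sect_reg}, does not use the present section.

\begin{thm}\label{thm_reg}
If $\F$ has bounded discrepancy, then $\uu_t(x)$ is locally Lipschitz on $X \times [0, +\infty[$, so that $\uu_t = u_t$. Moreover, $\phi$ is semiconcave.
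\end{thm}

The two inequalities come from two families of $L^2$-norms along the ray. With a fixed volume form, the norms are positively curved up to a bounded twist, by Berndtsson's theorem. This is the mechanism of \cite{BernProb} and \cite{BL}, and related comparisons along rays appear in \cite{DX} and \cite{FinTits}. With the Monge--Amp\`ere volume form, the curvature has the opposite sign. For smooth geodesics this is seen from the Monge--Amp\`ere foliation and is not new, cf. \cite{Bern2}. The inequality it gives at $t = 0$ is linear in the initial velocity, and so it passes to singular rays.

\begin{proof}[Proof of (\ref{eq_upper})]
Fix $k$, a unit vector $s \in H_k$, and $T > 0$. Choose smooth K\"ahler potentials $\varphi_m$ decreasing to $u_T$, see \cite{BK}. Let $u_t^m$, $t \in [0, T]$, be the weak geodesic from $0$ to $\varphi_m$.

By the comparison principle, $u_t^m$ decreases in $m$ to a limit which is at least $u_t$. This limit is $\omega$-psh on $X \times \{0 < t < T\}$ and, by convexity, at most $\frac{t}{T} u_T$. A second application of the comparison principle shows that it equals $u_t$. Since $\dot{u}_0^m = \inf_t u_t^m / t$, exchanging two infima gives
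\begin{equation}\label{eq_decr}
\dot{u}_0^m \searrow \phi \quad \text{pointwise, as } m \to \infty.
\end{equation}

Fix $m$, and let $U^\epsilon$ and $\Omega$ be as in (\ref{eq_eps}) for the geodesic $u_t^m$. Put
\[
F := \big| e^{\zeta A_k / 2} s \big|^2 e^{-k U^\epsilon}, \qquad I(\zeta) := \frac{1}{n!} \int_{X \times \{\zeta\}} F \, \Omega^n.
\]
The function $F$ is bounded uniformly in $\epsilon$ and $\zeta$. By (\ref{eq_bochner}), it satisfies $dd^c F \geq -kF\Omega$. As $\Omega$ is closed and semipositive, integration along the fibers gives
\[
dd^c I = \frac{1}{n!} \int_X dd^c F \wedge \Omega^n \geq -\frac{k}{n!} \int_X F \, \Omega^{n+1}.
\]
By (\ref{eq_eps}), there is therefore a constant $C'$, independent of $\epsilon$, such that $I - C' \epsilon \, t(T - t)$ is bounded and subharmonic on the strip.

For $t = 0$, the operator $e^{\zeta A_k / 2}$ is unitary, so $I = 1$. For $t = T$, we have $F \leq \beta_{k, T} \, e^{-k u_T} \leq \sup B_k$ by (\ref{eq_beta}). Hence $I \leq M_k := \mathrm{vol}(X) \sup B_k$ there, and $M_k$ depends on neither $m$ nor $T$. The maximum principle gives
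\[
I(t) \leq 1 + \frac{t}{T} M_k + C' \epsilon \, t(T - t), \qquad t \in [0, T],
\]
with equality at $t = 0$. We differentiate at $t = 0$. The derivative of the volume form contributes $\int |s|^2 \Delta(\partial_t U^\epsilon) \dv$. After an integration by parts, we obtain
\[
\langle A_k s, s \rangle - \int_X \partial_t U^\epsilon|_{t = 0} \cdot \big( k|s|^2 - \Delta |s|^2 \big) \dv \leq \frac{M_k}{T} + C' \epsilon T.
\]
It remains to let $\epsilon \to 0$, then $m \to \infty$ using (\ref{eq_decr}), and finally $T \to \infty$.
\end{proof}

For the lower bound, we assume that $\F$ has bounded discrepancy and consider the norms
\[
\|s\|_t^2 := \int_X |s|^2 e^{-(k - k_0) u_t} \dv, \qquad s \in H_k.
\]
Let $\|\cdot\|_{t, *}$ be the dual norms, and let $\eta_j$ be the basis of $H_k^*$ dual to $s_j$.

\begin{lem}\label{lem_growth}
For all $j$ and $t \geq 0$, we have $\|\eta_j\|_{t, *}^2 \leq C_k \, e^{t(\lambda_j + 2C_0 + 1)}$.
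\end{lem}

\begin{proof}
Put $\lambda := \lambda_j + C_0 + 1$, and consider the subspaces $K_i := \{s \in H_k : v_i(s) + kb_i > \lambda\}$. By (\ref{eq_bd}), their intersection lies in $\F^{\lambda_j + 1} H_k \subset \ker \eta_j$. So $\eta_j$ is a finite sum of functionals, each vanishing on some $K_i$. It suffices to estimate one such functional $\eta$.

Write $b_i = b$ and $v_i = c \cdot \ord_E$, with $E$ on a model $q : X' \to X$, and let $\kappa := \ord_E K_{X'/X}$. Near a general point of $E$, choose coordinates $(y_1, y')$ defined on a neighborhood of the closed unit polydisc $P$. We may assume that $E = \{y_1 = 0\}$, that $q^* L$ is trivialized, and that $q^* d\mathrm{vol}$ is comparable to $|y_1|^{2\kappa}$ times the Lebesgue measure. Let $P_t := P \cap \{|y_1|^2 \leq e^{-ct}\}$.

For $\sigma \in H_l$, the Schwarz lemma gives $q^* |\sigma|^2 \leq e^{Cl} |y_1|^{2 \ord_E \sigma} \sup_X |\sigma|^2$ on $P$. Since $w(\sigma) \leq c \ord_E \sigma + lb$, we get
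\[
e^{t w(\sigma)} q^* |\sigma|^2 \leq e^{l(bt + C)} \sup_X |\sigma|^2 \quad \text{on } P_t.
\]
We sum over an orthonormal eigenbasis of $A_l$ and let $l \to \infty$. This gives $u_t = \uu_t \leq bt + C$ on $q(P_t)$.

Now expand $s \in H_k$ on $P$ as $\sum_{l \geq 0} f_l(y') y_1^l$. Since $u_t \geq 0$, the last bound and Parseval's identity give
\begin{equation}\label{eq_parseval}
\|s\|_t^2 \geq \int_{P_t} q^* \big( |s|^2 e^{-k u_t} \dv \big) \geq \frac{1}{C_k} \sum_{l \geq 0} \frac{e^{-t(cl + kb + A_X(v_i))}}{l + \kappa + 1} \, \|f_l\|_{L^2}^2.
\end{equation}
The space $K_i$ is the common kernel of the maps $s \mapsto f_l$ with $cl + kb \leq \lambda$. As $H_k$ is finite-dimensional, finitely many of these maps suffice. So $|\eta(s)|^2$ is bounded by a constant times a finite sum of the corresponding $\|f_l\|_{L^2}^2$. By (\ref{eq_parseval}) and $A_X(v_i) \leq C_0$, we conclude that $|\eta(s)|^2 \leq C_k \, e^{t(\lambda + C_0)} \|s\|_t^2$.
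\end{proof}

\begin{proof}[Proof of (\ref{eq_lower})]
We use Berndtsson's theorem \cite{Bern1}, in its version for non-smooth metrics \cite{BP}, \cite{PT}. Let $L'$ be a line bundle on $X$ whose pull-back to $X \times \mathbb{H}$ carries a continuous metric with semipositive curvature current. The theorem states that any holomorphic map from $\mathbb{H}$ to $H^0(X, K_X \otimes L')^*$ has subharmonic norm, with respect to the duals of the fiberwise $L^2$-norms.

The norms $\|\cdot\|_t$ are of this type for $L' = L^{\otimes k} \otimes K_X^{-1}$. Indeed, the curvature of the corresponding metric is
\[
(k - k_0)(\omega + dd^c U) + k_0 \omega + \mathrm{Ric} \geq 0.
\]
Put $C_2 := 2C_0 + 1$, take $c_j \in \comp$, and let $\eta(\zeta) := \sum_j c_j e^{-\zeta(\lambda_j + C_2)/2} \eta_j$. The function $\|\eta(\zeta)\|_{t, *}^2$ is subharmonic on $\mathbb{H}$ and continuous up to the boundary. It is bounded by Lemma \ref{lem_growth}, and it equals $\sum |c_j|^2$ for $t = 0$. So it is at most $\sum |c_j|^2$ everywhere. Since the $c_j$ are arbitrary, duality gives
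\[
\|s\|_t^2 \geq \langle e^{-t(A_k + C_2)} s, s \rangle, \qquad s \in H_k, \quad t \geq 0,
\]
with equality at $t = 0$. As $0 \leq u_t / t \leq \Lambda$, we can differentiate under the integral at $t = 0$. We find
\[
A_k + C_2 \geq (k - k_0) T_{\phi, k} \geq k T_{\phi, k} - k_0 \Lambda. \qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{eq_schatten})]
By (\ref{eq_upper}) and (\ref{eq_lower}),
\begin{equation}\label{eq_dk}
0 \leq D_k \leq C_1 - T_{\Delta\phi, k}, \qquad \text{where} \quad D_k := A_k - kT_{\phi, k} + C_1.
\end{equation}
Since $\phi$ is Lipschitz, (\ref{eq_lapl}) gives $\|D_k\| \leq C\sqrt{k}$. By (\ref{eq_berg}),
\[
\Tr D_k \leq C_1 N_k - \int_X \phi \, \Delta B_k \dv \leq C N_k,
\]
so that $\|D_k\|_1 \leq C$. The inequality $\|D_k\|_p \leq \|D_k\|_1^{1/p} \|D_k\|^{1 - 1/p}$ now gives (\ref{eq_schatten}). This completes the proof of Theorem \ref{thm_oper}.
\end{proof}

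To pass to the kernels, we need a one-sided bound on the mean $\bar{\mu}_k(x) := \int \lambda \, d\mu_{k, x}(\lambda)$. It rests on the familiar fact that Bergman geodesics are subgeodesics, cf. \cite{PS}.

\begin{lem}\label{lem_mean}
There is $C > 0$, depending only on $(X, L, h^L)$, such that $\bar{\mu}_k \leq (1 + Ck^{-2}) \phi$ on $X$ for all $k \geq k_0$ and every filtration satisfying (\ref{eq_norm}).
\end{lem}

\begin{proof}
The function $\frac{1}{k} \log \beta_{k, t}$ is $\omega$-psh on $X \times \mathbb{H}$, and $\frac{1}{k} dd^c \log B_k \leq Ck^{-2} \omega$ by (\ref{eq_berg}). Hence
\[
W := \frac{1}{1 + Ck^{-2}} \cdot \frac{1}{k} \log \frac{\beta_{k, t}}{B_k}
\]
is $\omega$-psh. It vanishes for $t = 0$, and $0 \leq W \leq U + C_k$ by (\ref{eq_beta}). The comparison principle gives $W - C_k t / T \leq U$ for $t \leq T$. Letting $T \to \infty$, we get $W \leq U$. The claim follows by differentiating at $t = 0$.
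\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate}]
Semiconcavity is part of Theorem \ref{thm_reg}. By (\ref{eq_schatten}) for $p = +\infty$, the Lipschitz property of $\phi$ and (\ref{eq_conc}), we have, uniformly in $x$,
\begin{equation}\label{eq_var}
\Big( \int (\lambda - \phi(x))^2 \, d\mu_{k, x} \Big)^{\frac{1}{2}}
\leq \Big\| \frac{A_k}{k} - T_{\phi, k} \Big\| + \big\| (\phi - \phi(x)) s_{x, k} \big\|
\leq \frac{C}{\sqrt{k}}.
\end{equation}
As $B_k^{\F, g}(x) = B_k(x) \int g \, d\mu_{k, x}$, this and (\ref{eq_berg}) prove (\ref{eq_rate}) for $p = +\infty$ and Lipschitz $g$.

For $g \in \mathscr{C}^2(\real)$, Taylor's formula and (\ref{eq_var}) give, uniformly on $X$,
\[
k^{-n} B_k^{\F, g} - g(\phi) = g'(\phi)(\bar{\mu}_k - \phi) + O(1/k).
\]
By Lemma \ref{lem_mean}, we have $\phi - \bar{\mu}_k \geq -Ck^{-2}$. By (\ref{eq_lower}),
\[
\int_X (\phi - \bar{\mu}_k) B_k \dv = \Tr \Big( T_{\phi, k} - \frac{A_k}{k} \Big) \leq \frac{C_1 N_k}{k}.
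\]
Hence $\|\phi - \bar{\mu}_k\|_{L^1} \leq C / k$, which proves (\ref{eq_rate}) for $p = 1$. The other values of $p$ follow from H\"older's inequality.
\end{proof}

\section{Semiconcavity of the symbol, a proof of Theorem \ref{thm_reg}}\label{sect_reg}

We first prove that $u_t$ is semiconcave, and then that its semiconcavity constant is $O(t)$. For the first step, we move the competitors in (\ref{eq_env}) by holomorphic flows on $L^\times$. This idea goes back to Bedford--Taylor \cite{BT}, and Berman \cite{Berman2} used it for equilibrium metrics. Bounded discrepancy makes the flows compatible with the filtration.

Fix $m \geq 1$ such that the vector bundle $(TL^\times / \comp^*) \otimes L^{\otimes m}$ on $X$ is globally generated. A basis of its sections gives holomorphic vector fields $V_1, \ldots, V_N$ on $L^\times$ which span every tangent space. In local coordinates $z$ on $X$, with a fiber coordinate $z_0$, each of them has the form
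\[
z_0^m \Big( \alpha_0(z) z_0 \frac{\partial}{\partial z_0} + \sum_{j = 1}^n \alpha_j(z) \frac{\partial}{\partial z_j} \Big).
\]
For $a \in \comp^N$, the field $V_a := \sum a_j V_j$ therefore maps $H_k$ to $H_{k+m}$.

\begin{lem}\label{lem_der}
For $s \in H_k$, we have $w(V_a s) \geq w(s) - 2C_0$. Consequently, with $\tau := e^{-C_0 \zeta}$, the operator $\tau V_a$ maps $\mathcal{R}_k$ to $\mathcal{R}_{k+m}$.
\end{lem}

\begin{proof}
By Cramer's rule, a local holomorphic vector field on $X$ lifts to a model $X'$ with a pole of order at most $\ord_E K_{X'/X}$ along $E$. So it lowers $\ord_E$ by at most $1 + \ord_E K_{X'/X}$. Thus $v_i(V_a s) \geq v_i(s) - C_0$. Next, $b_i \geq 0$, as one sees by applying (\ref{eq_bd}) and (\ref{eq_norm}) to a section with $v_i = 0$. Hence $v_i(V_a s) + (k + m) b_i \geq w(s) - C_0$ for all $i$, and (\ref{eq_bd}) gives the claim.
\end{proof}

We fix finitely many coordinate balls covering $X$, each relatively compact in a larger chart. Translations below refer to these charts.

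\begin{prop}\label{prop_semi}
For any $T > 0$, there is $M > 0$ such that for $t \in [0, T]$ and $|h| \leq 1 / M$,
\begin{equation}\label{eq_semi}
|\uu_t(x + h) - \uu_t(x)| \leq M|h|, \qquad \uu_t(x + h) + \uu_t(x - h) - 2\uu_t(x) \leq M|h|^2.
\end{equation}
\end{prop}

\begin{proof}
Consider the compact set $K := \{e^{-\Lambda T} \leq |\xi|^2 \leq 1\} \subset L^\times$, and let $\Phi_a$ be the time-one flow of $V_a$. For some $\delta > 0$, the map $(a, \xi) \mapsto \Phi_a \xi$ is defined and holomorphic near $\{|a| \leq 2\delta\} \times K$. Given $x \in X$ and $t \in [0, T]$, choose $\xi$ over $x$ with $\hat{u}_t(\xi) = 0$. Then $\xi \in K$.

Let $|a| \leq \delta$, and let $f_+, f_- \in \mathcal{R}_k$ satisfy $\|f_\pm\|_\Sigma \leq 1$. For $\xi' \in K$ and $\theta \in \comp$ with $|\theta| \leq 2$, we have the Taylor expansion
\[
f_+(\Phi_{\theta \tau a} \xi', \zeta) \, f_-(\Phi_{-\theta \tau a} \xi', \zeta) = \sum_{j \geq 0} \theta^j G_j(\xi', \zeta),
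\qquad
G_j := \sum_{l + l' = j} \frac{(\tau V_a)^l f_+ \cdot (-\tau V_a)^{l'} f_-}{l! \, l'!}.
\]
By Lemma \ref{lem_der}, $G_j \in \mathcal{R}_{2k + jm}$. By Cauchy's estimates, $\|G_j\|_\Sigma \leq C_k 2^{-j}$, so the series $G := \sum G_j$ converges uniformly on $\Sigma$. The last part of Lemma \ref{lem_bw}, applied to the partial sums, gives $|G(\xi, t)| \leq \|G\|_\Sigma$.

For $(\xi', \zeta) \in \Sigma$, homogeneity gives
\[
|G(\xi', \zeta)|^2 \leq |\Phi_{\tau a} \xi'|^{2k} \, |\Phi_{-\tau a} \xi'|^{2k} \leq e^{Ck|a|^2},
\]
because $\log |\Phi_a \xi'|^2 + \log |\Phi_{-a} \xi'|^2$ is smooth, even in $a$, and zero at $a = 0$. We now take the supremum over $f_\pm$ in (\ref{eq_env}). Two competitors can be given the same degree by passing to powers. Writing $b := e^{-C_0 t} a$, we obtain the second of the bounds
\[
\hat{u}_t(\Phi_b \xi) \leq C|b|, \qquad \hat{u}_t(\Phi_b \xi) + \hat{u}_t(\Phi_{-b} \xi) \leq C|b|^2, \qquad \text{for } |b| \leq \delta e^{-C_0 T},
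\]
where $C$ depends on $T$. The first bound is proved in the same way, omitting the factor $f_-$.

Let $x_b \in X$ be the projection of $\Phi_b \xi$. Since $\hat{u}_t(\xi) = 0$ and $\log |\cdot|^2$ is smooth on $L^\times$, it follows that
\[
\uu_t(x_b) - \uu_t(x) \leq C|b|, \qquad \uu_t(x_b) + \uu_t(x_{-b}) - 2\uu_t(x) \leq C|b|^2.
\]
The map $b \mapsto x_b$ is a submersion at $0$, uniformly in $\xi \in K$. So for small $h$, we can write $x + h = x_b$ with $|b| \leq C|h|$. Exchanging the roles of the two points, we get the first part of (\ref{eq_semi}). The second part follows from the first and from $x_{-b} = x - h + O(|h|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
The first assertion follows from Proposition \ref{prop_semi} and the Lipschitz bound in $t$.

For the second, take $M$ as in Proposition \ref{prop_semi} for $T = 1$. Let $D$ be a coordinate ball of a fixed small radius $r$, with an arbitrary center $x_0$. For small $h$, put
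\[
U_h(x, \zeta) := \tfrac{1}{2} \big( U(x + h, \zeta) + U(x - h, \zeta) \big).
\]
The average of the translates of $\omega$ by $h$ and $-h$ is at most $(1 + C|h|^2) \omega$. Hence, for a large constant $C'$ independent of $h$ and $x_0$, the function
\[
W := \frac{1}{1 + C'|h|^2} \Big( U_h - M|h|^2 \Big( t + \frac{|x - x_0|^2}{r^2} \Big) \Big)
\]
is $\omega$-psh on $D \times \{0 < t < 1\}$. It is continuous up to the boundary.

For $t = 0$, we have $W \leq 0 = U$. For $t = 1$ or $|x - x_0| = r$, we have $W \leq U / (1 + C'|h|^2) \leq U$, by (\ref{eq_semi}) and $U \geq 0$. The comparison principle gives $W \leq U$. At $x = x_0$, this reads
\[
\tfrac{1}{2} \big( u_t(x_0 + h) + u_t(x_0 - h) \big) - u_t(x_0) \leq \big( C' u_t(x_0) + Mt \big) |h|^2 \leq (C'\Lambda + M) \, t \, |h|^2.
\]
So the continuous functions $u_t / t - (C'\Lambda + M)|z|^2$, $t \in \, ]0, 1[$, are concave on our coordinate balls. The same is true of their pointwise limit $\phi - (C'\Lambda + M)|z|^2$.
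\end{proof}

\section{Fluctuations of weights, a proof of Theorem \ref{thm_clt}}\label{sect_clt}

In this section we show that, near a point of differentiability of $\phi$, the rescaled weight operator converges to an operator with linear symbol on the Bargmann--Fock space. We begin by describing the rescaling.

Let $x_k \to x$. Choose holomorphic coordinates $z$, $|z| < r$, centered at $x_k$, and a holomorphic frame $e$ of $L$ with $|e|^2 = \exp(-\pi |z|^2 + O(|z|^3))$. The metric is then Euclidean at $z = 0$. We make these choices converge smoothly to a choice at $x$, and we trivialize $L^{\otimes k}$ by $(e / |e|)^{\otimes k}$. By \cite{BSZ}, see also \cite[Theorem 4.2.1]{MM}, locally uniformly in $Z, W \in \comp^n$,
\begin{equation}\label{eq_scaling}
\frac{1}{k^n} B_k \Big( \frac{Z}{\sqrt{k}}, \frac{W}{\sqrt{k}} \Big) \to e_W(Z) := \exp \Big( \pi Z \cdot \overline{W} - \frac{\pi}{2} |Z|^2 - \frac{\pi}{2} |W|^2 \Big).
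\end{equation}
The limit is the kernel of the orthogonal projection $\mathscr{P}$ of $L^2(\comp^n)$ onto the Bargmann--Fock space $\mathscr{B}$, which consists of the square-integrable functions $f e^{-\pi |Z|^2 / 2}$ with $f$ entire. The span $\mathscr{D}$ of the unit vectors $e_W$ is dense in $\mathscr{B}$. We put $e_{W, k} := k^{-n/2} B_k(\cdot, W / \sqrt{k}) \in H_k$. This is the peak section at $W / \sqrt{k}$, multiplied by a scalar whose modulus tends to $1$.

Write $d\mathrm{vol} = \rho \, dz$. For $F \in L^2(\comp^n)$, let $J_k F$ be the section equal to $k^{n/2} \rho^{-1/2} F(\sqrt{k} z)$ on $\{|z| < r\}$ and to zero elsewhere. Then $\|J_k\| \leq 1$ and $\langle J_k F, J_k F' \rangle \to \langle F, F' \rangle$. For $L^2$-sections $\sigma_k$, we write $\sigma_k \rightsquigarrow F$ if $\|\sigma_k - J_k F\| \to 0$. Scalar products pass to the limit under this convergence.

\begin{lem}\label{lem_scal}
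We have $e_{W, k} \rightsquigarrow e_W$. If functions $f_k$ on $X$ satisfy $|f_k| \leq C \sqrt{k} \dist(x_k, \cdot)$ and $f_k(Z / \sqrt{k}) \to \ell(Z)$ for all $Z$, then $T_{f_k, k} \, e_{W, k} \rightsquigarrow \mathscr{P}(\ell e_W)$.
\end{lem}

\begin{proof}
By (\ref{eq_scaling}), the exponential decay in (\ref{eq_berg}) and dominated convergence, we have $e_{W, k} \rightsquigarrow e_W$ and $f_k e_{W, k} \rightsquigarrow \ell e_W$. For the same reasons, $\Pi_k J_k F \rightsquigarrow \mathscr{P} F$ when $F$ is continuous with compact support. As $\Pi_k$, $J_k$ and $\mathscr{P}$ are contractions, this extends to all $F \in L^2(\comp^n)$. We apply it to $F = \ell e_W$.
\end{proof}

\begin{lem}\label{lem_model}
Let $\ell$ be a real linear form on $\comp^n$. The operator $F \mapsto \mathscr{P}(\ell F)$ on $\mathscr{D}$ is essentially self-adjoint in $\mathscr{B}$. The spectral measure of its closure $S$ at $e_0$ is the centered Gaussian law of variance $|\ell|^2 / (4\pi)$.
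\end{lem}

\begin{proof}
Write $\ell = \overline{\alpha} \cdot Z + \alpha \cdot \overline{Z}$, so that $|\ell| = 2|\alpha|$. On the entire factor $f$, the operator acts as $\overline{\alpha} \cdot Z + \frac{1}{\pi} \alpha \cdot \partial_Z$. This is $-\imun$ times the derivative at $\theta = 0$ of the unitary group of Weyl operators
\[
f(Z) \mapsto \exp \Big( \imun \, \theta \, \overline{\alpha} \cdot Z - \frac{\theta^2 |\alpha|^2}{2\pi} \Big) f \Big( Z + \frac{\imun \, \theta \alpha}{\pi} \Big), \qquad \theta \in \real.
\]
The group preserves $\mathscr{D}$, so $\mathscr{D}$ is a core for its generator, see \cite[\S VIII.4]{ReSi}. Finally, the formula gives $\langle e^{\imun \theta S} e_0, e_0 \rangle = \exp(-\theta^2 |\alpha|^2 / (2\pi))$.
\end{proof}

From now on, $\F$ has bounded discrepancy and $\phi$ is differentiable at $x$. The gradient of a concave function is continuous on the set where it exists \cite[Theorem 25.5]{Rock}. So if $\varphi$ is a smooth function with $d\varphi(x) = d\phi(x)$, Theorem \ref{thm_reg} gives
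\begin{equation}\label{eq_strict}
\lim_{\delta \to 0} \ \operatorname*{ess\,sup}_{\dist(x, \cdot) < \delta} |d(\phi - \varphi)| = 0.
\end{equation}

\begin{prop}\label{prop_small}
For any sequence $y_k \to x$, we have $\|(A_k - kT_{\phi, k}) s_{y_k, k}\| = o(\sqrt{k})$.
\end{prop}

\begin{proof}
Write $s := s_{y_k, k}$. By (\ref{eq_dk}) and (\ref{eq_lapl}),
\[
0 \leq \langle D_k s, s \rangle \leq C_1 + \sup_X |\Delta \varphi| + C\sqrt{k} \Big( \int_X |d(\phi - \varphi)|^2 |s|^2 \dv \Big)^{\frac{1}{2}}.
\]
The integral tends to zero by (\ref{eq_conc}), (\ref{eq_strict}) and the boundedness of $d\phi$. Since $D_k \geq 0$, we conclude that
\[
\|D_k s\|^2 \leq \|D_k\| \cdot \langle D_k s, s \rangle = O(\sqrt{k}) \cdot o(\sqrt{k}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_clt}]
Put $S_k := (A_k - k\phi(x_k)) / \sqrt{k}$ and $f_k := \sqrt{k}(\phi - \phi(x_k))$. By (\ref{eq_strict}), Lemma \ref{lem_scal} applies to $f_k$ with $\ell := d\phi(x)$. For $F = \sum c_i e_{W_i} \in \mathscr{D}$, let $F_k := \sum c_i e_{W_i, k}$. Proposition \ref{prop_small} gives $\|(S_k - T_{f_k, k}) F_k\| \to 0$. Hence
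\begin{equation}\label{eq_core}
F_k \rightsquigarrow F, \qquad S_k F_k \rightsquigarrow SF.
\end{equation}

Fix $\theta \in \comp \setminus \real$ and $\epsilon > 0$. By Lemma \ref{lem_model}, there is $F \in \mathscr{D}$ with $\|(S - \theta) F - e_0\| < \epsilon$. By (\ref{eq_core}), we have $\|(S_k - \theta) F_k - e_{0, k}\| < \epsilon$ for large $k$. Therefore
\[
\|F - (S - \theta)^{-1} e_0\| < \frac{\epsilon}{|\operatorname{Im} \theta|}, \qquad
\|F_k - (S_k - \theta)^{-1} e_{0, k}\| < \frac{\epsilon}{|\operatorname{Im} \theta|}.
\]
Since $\langle F_k, e_{0, k} \rangle \to \langle F, e_0 \rangle$ and $\epsilon$ is arbitrary, we get
\[
\langle (S_k - \theta)^{-1} e_{0, k}, e_{0, k} \rangle \to \langle (S - \theta)^{-1} e_0, e_0 \rangle.
\]
Up to a factor tending to $1$, the left-hand side is the Stieltjes transform of the rescaled measure $\mu_{k, x_k}$. The right-hand side is that of the Gaussian law in Lemma \ref{lem_model}. For probability measures, pointwise convergence of Stieltjes transforms implies weak convergence.
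\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_erf}]
Let $Z_k \to Z$ and $x_k := \exp_x(Z_k / \sqrt{k})$. We have
\[
B_{k, \lambda}(x_k) = B_k(x_k) \, \mu_{k, x_k}([\lambda, +\infty[), \qquad \sqrt{k}(\lambda - \phi(x_k)) \to -|d\phi(x)| \langle Z, \nu \rangle.
\]
The limit law in Theorem \ref{thm_clt} has no atoms, so (\ref{eq_erf}) follows. For the last claim, let $N$ be the set where $d\phi$ vanishes or does not exist. By Rademacher's theorem and the coarea formula,
\[
\int_\real \mathcal{H}^{2n-1}(N \cap \{\phi = \lambda\}) \, d\lambda = \int_N |d\phi| \dv = 0. \qedhere
\]
\end{proof}

\section{General bounded filtrations, a proof of Theorem \ref{thm_general}}\label{sect_general}

We now drop the assumption on the discrepancy. As in \cite{Sz} and \cite[\S 3]{Fin}, we approximate $\F$ from below by finitely generated filtrations. We can control the approximation at every point because the constant in Lemma \ref{lem_mean} does not depend on the filtration.

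Let $m$ be so large that $R(X, L)$ is generated in degrees at most $m$. Let $\F^{[m]}$ be the filtration whose Rees algebra is generated over $\comp[\tau]$ by the spaces $\tau^{-\lambda} \F^\lambda H_k$, for $\lambda \in \mathbb{Z}$ and $1 \leq k \leq m$. It has bounded discrepancy by Proposition \ref{prop_fg}. We mark the associated objects by the superscript $[m]$. We have
\[
0 \leq w^{[m]} \leq w^{[m+1]} \leq w, \qquad w^{[m]} = \lfloor w \rfloor \ \text{ on } H_k \text{ for } 1 \leq k \leq m.
\]
By (\ref{eq_env}), the continuous functions $\phi^{[m]}$ increase with $m$. Their limit $\chi$ is therefore lower semicontinuous.

\begin{lem}\label{lem_lln}
For every $m$, there is $C_m > 0$ such that for all large $k$ and all $x \in X$,
\[
\int |\lambda - \chi(x)| \, d\mu_{k, x}(\lambda) \leq 2 \big( \chi(x) - \phi^{[m]}(x) \big) + \frac{C_m}{\sqrt{k}}.
\]
\end{lem}

\begin{proof}
The number $\mu_{k, x}(]-\infty, \lambda[)$ is the squared distance from $s_{x, k}$ to $\F^{k\lambda} H_k$. Hence
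\begin{equation}\label{eq_dom}
\mu_{k, x}(]-\infty, \lambda[) \leq \mu_{k, x}^{[m]}(]-\infty, \lambda[) \quad \text{for all } \lambda \in \real.
\end{equation}
Together with (\ref{eq_var}) for $\F^{[m]}$, this gives
\[
\int (\chi(x) - \lambda)_+ \, d\mu_{k, x} \leq \chi(x) - \phi^{[m]}(x) + \frac{C_m}{\sqrt{k}}.
\]
On the other hand, Lemma \ref{lem_mean} applied to $\F^{[k]}$ gives $\bar{\mu}_k \leq \bar{\mu}_k^{[k]} + \frac{1}{k} \leq \chi + \frac{C}{k}$. We conclude by the identity $|\lambda - \chi| = (\lambda - \chi) + 2(\chi - \lambda)_+$.
\end{proof}

\begin{lem}\label{lem_peak}
The function $\chi$ coincides with the function $\psi$ from (\ref{eq_psi}).
\end{lem}

\begin{proof}
Let $s \in H_k$ satisfy $|s(x)| = \sup |s| = 1$. For large $j$, apply (\ref{eq_env}) for $\F^{[jk]}$ to $f = e^{\lfloor j w(s) \rfloor \zeta / 2} s^j$. This gives $\phi^{[jk]}(x) \geq \lfloor j w(s) \rfloor / (jk)$. Hence $\psi \leq \chi$.

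Conversely, let $\lambda < \chi(x)$, and choose $m$ with $\phi^{[m]}(x) > \lambda$. Let $Q_k$ be the orthogonal projection onto $\F^{k\lambda} H_k$. We use the rescaling of Section \ref{sect_clt} with $x_k = x$. By (\ref{eq_dom}), the bound (\ref{eq_var}) for $\F^{[m]}$ and the continuity of $\phi^{[m]}$, we have $\|Q_k e_{W, k} - e_{W, k}\| \to 0$ for every $W \in \comp^n$.

Write a section $\sigma \in H_k$ near $x$ as $k^{n/2} \tilde{\sigma}(\sqrt{k} z) e^{\otimes k}$, with $\tilde{\sigma}$ holomorphic. Recall that $\sup |\sigma| \leq Ck^{n/2} \|\sigma\|$. By (\ref{eq_scaling}), the functions $\tilde{\sigma}$ attached to $Q_k e_{W, k}$ converge locally uniformly, hence with all derivatives, to $\exp(\pi Z \cdot \overline{W} - \frac{\pi}{2} |W|^2)$. The differential of this limit at $Z = 0$ vanishes for $W = 0$. For a basis $W_1, \ldots, W_n$ of $\comp^n$, the corresponding differentials are linearly independent. So there are numbers $c_{j, k} \to 0$ such that
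\[
\sigma_k := Q_k \Big( e_{0, k} + \sum_{j = 1}^n c_{j, k} e_{W_j, k} \Big) \in \F^{k\lambda} H_k
\]
satisfies $d\tilde{\sigma}_k(0) = 0$. As $d|e|^2$ vanishes at $x$, the point $x$ is critical for $|\sigma_k|^2$.

We have $\|\sigma_k - e_{0, k}\| \to 0$. So by (\ref{eq_berg}), uniformly on $X$,
\[
k^{-n/2} |\sigma_k| \leq Ce^{-c\sqrt{k} \dist(x, \cdot)} + o(1).
\]
Also, $k^{-n} |\sigma_k|^2(Z / \sqrt{k})$ converges to $e^{-\pi |Z|^2}$ in $\mathscr{C}^2$ on compact sets. These two facts show that the global maximum points of $|\sigma_k|$ have coordinates $Z \to 0$. For large $k$, the rescaled function is strictly concave on a fixed ball around $Z = 0$, so its only critical point there is $0$. Thus $|\sigma_k|$ is maximal at $x$, and $\psi(x) \geq \lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
The measures $\mu_{k, x}$ are supported in $[0, \Lambda]$. By Lemmas \ref{lem_lln} and \ref{lem_peak}, they converge to the Dirac mass at $\psi(x)$ for every $x$, and $\psi$ is lower semicontinuous. With (\ref{eq_berg}), this proves the first assertion.

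If b) holds, then $\psi$ is a uniform limit of continuous functions. If c) holds with symbol $f$, then $\bar{\mu}_k \to f$ by (\ref{eq_conc}), so $\psi = f$. Thus each of b) and c) implies a).

Assume a). By Dini's theorem, $\phi^{[m]} \to \psi$ uniformly, and b) follows from Lemma \ref{lem_lln}. To prove c), note that $A_k$ is the integral over $\lambda \in [0, +\infty[$ of the orthogonal projections onto $\F^\lambda H_k$. Hence $A_k \geq A_k^{[m]}$, and (\ref{eq_lower}) for $\F^{[m]}$ gives
\[
\frac{1}{k} A_k - T_{\psi, k} \geq -\sup_X \big( \psi - \phi^{[m]} \big) - \frac{C_m}{k}.
\]
For the opposite bound, we use that the pointwise limit $\psi$ equals $\phi$ almost everywhere, by \cite[Theorem 1.1]{Fin}. So for any smooth $\varphi$, the inequalities (\ref{eq_upper}) and (\ref{eq_lapl}) give
\[
\frac{1}{k} A_k - T_{\psi, k} \leq -\frac{1}{k} T_{\Delta\psi, k} \leq 2n \sup_X |\psi - \varphi| + \frac{1}{k} \sup_X |\Delta \varphi|.
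\]
We let $k \to \infty$, and then let $m \to \infty$ and $\varphi \to \psi$ uniformly. This gives $\|\frac{1}{k} A_k - T_{\psi, k}\| \to 0$.
\end{proof}

\end{document}
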